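\documentclass[aps,a4paper,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\gcm}{\,\mathrm{g/cm^2}}

\begin{document}

\title{Sharp Limits on Quantum Black Hole Effects in Extensive Air Showers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the effect of TeV scale quantum black holes on extensive air showers for all primaries, energies, zenith angles and decay channels. A shower of energy $E$ crossing a depth $X$ contains a black hole with probability at most $2\kappa EX$, where $\kappa$ is the largest value of the partonic ratio $\hat\sigma/\hat s$. The bound includes every secondary particle, uses only energy conservation and the momentum sum rule, and is optimal under these hypotheses. It rules out the sensitivity reported by Arsene, Caramete, Denton and Micu. Their most favourable sample contains on average fewer than 5 black hole showers instead of 3375, and the best $X_{max}$ test in their search window has a significance below 1.3 instead of 18, whatever the decay. At the present ATLAS limits, the $3.1\times10^5$ showers of the Pierre Auger spectrum contain on average fewer than three black hole showers. In standard cascade theory we obtain an exact yield formula that includes the electromagnetic component. For six extra dimensions it limits the twenty-year reach of Auger to 8.5 TeV, even with perfect identification.
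\end{abstract}

\maketitle

\section{Introduction}

Extra dimensions \cite{ADD} or a large number of hidden particle species \cite{CHR} can lower the scale of gravity $M_D$ to the TeV range. The hoop conjecture \cite{Thorne} then suggests that sufficiently energetic parton collisions form black holes, and trapped surface calculations give a cross section close to the geometric one \cite{EG,YN,YR}. Near threshold these objects are called quantum black holes, and they are expected to decay into a few particles \cite{QBH}. Using lepton plus jet decays, ATLAS excludes thresholds $M_{th}=M_D$ below 8.6, 9.1 and 9.4 TeV for $n=2$, 4 and 6 flat extra dimensions \cite{ATLAS}.

Cosmic rays collide with air at much higher energies, and double showers from back-to-back decays were proposed as a way to exploit this \cite{double}. Arsene, Caramete, Denton and Micu \cite{ACDM} studied the more common case in which the two showers overlap. They simulated vertical $10^{18}$ eV events in which two pions share the energy about equally. The depth of maximum $X_{max}$ increased by $44\gcm$ for $\pi^+\pi^-$ and by $137\gcm$ for $\pi^0\pi^0$. They predicted a significance of up to 18 in twenty years at the Pierre Auger Observatory, and a reach of tens of TeV. Other channels, energies and arrival directions were left open.

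Earlier work gives reason for doubt. Ahn and Cavagli\`a \cite{AC} estimated that about $10^{-9}$ of nucleon-nucleon collisions form a black hole and concluded that these are undetectable, which is why most studies use neutrino primaries \cite{FS}. An estimate for one collision does not control a whole shower, however. Illana, Masip and Meloni \cite{IMM} found by simulation that secondary hadrons can produce most of the heavy particles in a shower (see also \cite{RFU}). Secondary photons and leptons, being pointlike, are more efficient still. Sensitivity studies for exotic showers, such as \cite{SSW}, depend on a chosen final state and hadronic model.

In this article we derive an optimal bound for the whole cascade that needs no hadronic model and no parton distribution fit. We turn it into a bound on the significance of shape analyses for arbitrary decays. This answers the cases left open in \cite{ACDM}, in the negative, and corrects the rates and significances given there. We also calculate the yield of the complete hadronic and electromagnetic cascade. The tools are standard ones from cascade theory \cite{RG,GER} and statistics \cite{Tsy}. No simulations are used.

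\section{Black holes production}

We set $\hbar=c=1$. As in \cite{ACDM}, the cross section per target nucleon for a particle $a$ of energy $E$ is
\begin{equation}
\sigma^{aN}(E)=\int dx\,dx'\,f_a(x)f_N(x')\,\hat\sigma(2m_Nxx'E),
\label{sigma}
\end{equation}
with $m_N=0.9315$ GeV. Each $f$ is summed over parton species at a fixed scale $Q\sim M_D$. It is non-negative and obeys $\int xf(x)\,dx=1$. The projectile may be a nucleus, a hadron or a pointlike particle, and $x\le1$ is a fraction of its total energy. Nuclear effects in the target, including $x'>1$, are allowed.

Let $M_{th}$ be the smallest parton collision energy at which a black hole forms, and put $\nu=1/(n+1)$. We assume
\begin{equation}
\hat\sigma(\hat s)\le F\,\frac{\pi k_n^2}{M_D^2}\left(\frac{\hat s}{M_D^2}\right)^{\nu}\Theta(\hat s-M_{th}^2),
\qquad
k_n=\left[\frac{2^n\pi^{(n-3)/2}\,\Gamma\!\left(\frac{n+3}{2}\right)}{n+2}\right]^{\nu},
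\label{disc}
\end{equation}
which is $F$ times the area of a disc with the Schwarzschild radius. For $n=0,1,2,4,5,6,7$ one has $\pi k_n^2=0.0199$, 0.667, 2.59, 9.45, 13.88, 18.74, 23.93. Since $\nu\le1$,
\begin{equation}
\hat\sigma(\hat s)\le\kappa\,\hat s\,\Theta(\hat s-M_{th}^2),
\qquad
\kappa=\frac{F\pi k_n^2}{M_D^4}\left(\frac{M_D}{M_{th}}\right)^{2(1-\nu)} .
\label{kappa}
\end{equation}
We use two benchmarks. The \emph{geometric} one has $F=1$ and $M_{th}=M_D$. The \emph{trapped surface} one has $F=1.9$ and $M_{th}=\sqrt2M_D$. The latter bounds the cross section of \cite{ACDM} from above. The form factors used there are below 1.9 for $n\le7$, the trapped fraction of the collision energy is at most $1/\sqrt2$ \cite{EG,YN}, and the black hole mass is at least $M_D$.

\emph{Probability per shower.} Define $E_{th}=M_{th}^2/2m_N$, and let $\Phi(u)=\int_{x'\ge u}x'f_N(x')\,dx'\le1$. A particle of energy $E_i$ reaches threshold only on target partons with $x'\ge E_{th}/E_i$. Inserting (\ref{kappa}) in (\ref{sigma}) and using the sum rule for the projectile gives, for every species,
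\begin{equation}
\sigma^{aN}(E_i)\le 2m_N\kappa\,E_i\,\Phi(E_{th}/E_i).
\label{linear}
\end{equation}
Now follow a shower of energy $E$ until its first black hole forms. Particles energetic enough to contribute travel along the axis, and rest masses are negligible beside $E_{th}\gtrsim10^{16}$ eV. At every depth their energies therefore satisfy $\sum_iE_i\le E$. Since $\Phi$ is non-increasing, the probability per unit depth of forming a black hole is
\begin{equation}
\frac1{m_N}\sum_i\sigma^{a_iN}(E_i)\le2\kappa\sum_iE_i\,\Phi(E_{th}/E_i)\le2\kappa E\,\Phi(E_{th}/E).
\label{rate}
\end{equation}
This holds for every history of the cascade. Integrating over the slant depth $X$ to the ground bounds the probability $p$ that the shower contains a black hole:
\begin{equation}
p\le2\kappa EX\,\Phi(E_{th}/E)\le2\kappa EX
=4.37\times10^{-7}\,\frac{\kappa}{\mathrm{TeV^{-4}}}\,\frac{E}{\mathrm{EeV}}\,\frac{X}{\mathrm{g/cm^2}} .
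\label{main}
\end{equation}

The constant cannot be lowered under these hypotheses. Take equality in (\ref{disc}) and target partons with $x'=1$, and let the primary split at the top of the atmosphere into penetrating pointlike particles of energy $E_{th}$. Then (\ref{rate}) is an equality at every depth and $p=1-e^{-2\kappa EX}$, which equals $2\kappa EX$ to first order. For $n=0$, a single penetrating pointlike primary saturates (\ref{rate}) for every $f_N$.

\emph{Number of events.} Suppose that the primary intensity satisfies $J(E)\le KE^{-3}$. Let $\mathcal E$ be the exposure and $\bar X$ the mean slant depth, and define $\mu_a=\int x^2f_a(x)\,dx$. The substitution $u=E_{th}/E$ gives $\int dE\,E^{-2}\Phi(E_{th}/E)=\mu_N/E_{th}$. By (\ref{main}), the expected number of black hole showers at all energies obeys
\begin{equation}
N_{BH}\le\frac{2\kappa\,\mathcal EK\mu_N}{E_{th}}\,\ell,\qquad\ell=\bar X .
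\label{N}
\end{equation}
For a flat array under a vertical depth $X_v$, accepting zenith angles between $\theta_1$ and $\theta_2$, averaging $X\le X_v/\cos\theta$ with weight $\cos\theta\,d\cos\theta$ gives
\begin{equation}
\bar X\le\frac{2X_v}{\cos\theta_1+\cos\theta_2}.
\label{Xbar}
\end{equation}

The moment $\mu_N$ can be bounded by hand. In leading order QCD evolution, the $z^2$ moment of the splitting functions, summed over daughters, is $-2$ for a quark and $-21/5-n_f/10$ for a gluon. Hence $d\mu_a/d\ln Q^2\le-(\alpha_s/\pi)\mu_a$ for any hadron. We start from $\alpha_s=0.35$ at $Q_0^2=2$ GeV$^2$ and use four-flavour running, which underestimates $\alpha_s$. For $Q\ge5$ TeV,
\begin{equation}
\frac{\mu_a(Q)}{\mu_a(Q_0)}\le\left[1+\frac{25}{12\pi}\,0.35\ln\frac{Q^2}{Q_0^2}\right]^{-12/25}<0.472 .
\label{evol}
\end{equation}
For the nucleon we take the Les Houches input \cite{LH}, with $xu_v\propto x^{0.8}(1-x)^3$ and $xd_v\propto x^{0.8}(1-x)^4$. These contribute 0.1035 and 0.0365 to $\mu_N(Q_0)$. The gluons and the sea carry the remaining momentum, 0.529, with $xf\propto x^{-0.1}(1-x)^b$ and $b\ge5$. They contribute at most $0.529\times0.9/6.9=0.069$. Thus $\mu_N(Q_0)<0.21$ and $\mu_N(Q)<0.1$. We use this value for air, neglecting the small nuclear correction.

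\emph{Yield in cascade theory.} Real showers degrade their energy long before reaching the ground, so $\ell$ can be reduced. For this refinement we make three standard approximations:
\begin{enumerate}
\item[(i)] Photons and electrons follow Approximation A of \cite{RG}, that is, pair production and bremsstrahlung with complete screening.
\item[(ii)] Hadronic interaction lengths $\lambda_h$ and spectra in the energy fraction do not depend on energy. Short-lived hadrons are replaced by their decay products.
\item[(iii)] Secondary muons and neutrinos above threshold are neglected.
\end{enumerate}
The distribution of the fractions $\xi_i=E_i/E$ is then independent of $E$. For a primary $a$ define the length
\begin{equation}
w_a=\int_0^\infty dX\,\Big\langle\sum_i\mu_{a_i}\,\xi_i^2\Big\rangle .
\end{equation}
With equality in (\ref{disc}) we have, for any $c>0$,
\begin{equation}
\int\frac{dE}{E^3}\,\hat\sigma(cE)=\frac{c^2\kappa}{(2-\nu)M_{th}^2}.
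\end{equation}
We apply this to each term on the left of (\ref{rate}), with $c=2m_Nxx'\xi_i$, and integrate over $x$, $x'$ and depth. The result is (\ref{N}) with
\begin{equation}
\ell=\frac{w_a}{2-\nu}.
\label{ell}
\end{equation}
For $J=KE^{-3}$ and a deep atmosphere, (\ref{N}) is now an equality to first order in $\hat\sigma$. The same calculation for penetrating pointlike primaries gives $\ell=\bar X/(2-\nu)$, so the general choice $\ell=\bar X$ is within a factor of two of the best possible.

To find $w_\gamma$, use the bremsstrahlung spectrum $(4/3-4z/3+z^2)/z$ and the pair spectrum $1-4z(1-z)/3$, both per radiation length $X_0=36.6\gcm$. The mean sums $W_e$ and $W_\gamma$ of $\xi_i^2$ over $e^\pm$ and photons obey
\begin{equation}
X_0\frac{dW_e}{dX}=-\frac{55}{36}W_e+\frac8{15}W_\gamma,\qquad
X_0\frac{dW_\gamma}{dX}=\frac{17}{36}W_e-\frac79W_\gamma .
\end{equation}
The matrix has negative trace and determinant $1517/1620$, so both sums decay. Integrating over depth, with the pointlike values $\mu_e=\mu_\gamma=1$, gives
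\begin{equation}
w_\gamma=\frac{3339}{1517}X_0=80.6\gcm,\qquad w_e=\frac{2025}{1517}X_0=48.9\gcm .
\end{equation}
For a hadron, conditioning on its first collision gives the linear system
\begin{equation}
w_h=\mu_h\lambda_h+\sum_bZ_{hb}\,w_b ,
\label{wh}
\end{equation}
where $Z_{hb}$ is the mean sum of $\xi_i^2$ over the secondaries of species $b$. Equations (\ref{N}) and (\ref{ell})--(\ref{wh}) determine the yield of the complete shower.

Since $\sum_i\xi_i^2\le\max_i\xi_i$, the sum $\sum_bZ_{hb}$ is at most the mean energy fraction of the leading particle. We assume $\sum_bZ_{hb}\le1/2$, which also makes the sum over generations converge. The cross sections tabulated in \cite{IMM} give $\lambda_h<80\gcm$ above $10^{16}$ eV, and $\lambda_N<60\gcm$. Then (\ref{evol}) implies $\mu_h\lambda_h<38\gcm$. The largest hadronic length $w_*$ thus obeys $w_*\le38\gcm+\frac12\max(w_*,w_\gamma)$, which forces $w_*<w_\gamma$. Photons are therefore the most productive primaries, and for nucleons
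\begin{equation}
w_N\le\mu_N\lambda_N+\tfrac12w_\gamma<47\gcm .
\label{wN}
\end{equation}
By superposition, a nucleus of mass number $A$ has $w=w_N/A$.

The electromagnetic component cannot be dropped from such a bound. A neutral pion has $w=\frac23w_\gamma=54\gcm$, while the first collision of a proton contributes less than $6\gcm$. Assumption (ii), on the other hand, can be relaxed. The yield is a sum, over chains of collisions, of products of non-negative factors. It is enough that the true lengths and spectra lie below energy independent ones with the stated properties.

\section{Black holes decay}

We now allow any decay: any particles, multiplicity, angles and fragmentation, including invisible products and the idealized pion pairs of \cite{ACDM}.

Let $P_0$ and $P_1$ be the distributions of the recorded observables of one shower, without and with black hole production. Realize both cascades and the detector response with the same random choices until the first black hole forms. This can be done whether the new process adds to ordinary collisions or replaces some of them. If no black hole forms, the two records agree. Hence
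\begin{equation}
P_0=C+R_0,\qquad P_1=C+R_1,
\label{couple}
\end{equation}
where $C,R_0,R_1$ are non-negative and $R_0,R_1$ each have total weight $p$. The probability of passing any cut on the profile, the ground signal or the muon content therefore changes by at most $p$.

\emph{Optimal significance.} Suppose that an analysis sorts showers of given energy and direction into classes, each with standard model probability at least $1/L$. Then $|R_1-R_0|\le pLP_0$ in every class, and
\begin{equation}
\chi^2\equiv\sum\frac{(P_1-P_0)^2}{P_0}\le pL\sum|R_1-R_0|\le2Lp^2 .
\label{chi}
\end{equation}
For independent showers $j$, consider any statistic that sums a score over the showers. By the Cauchy--Schwarz inequality, the shift of its mean, in units of its standard model standard deviation, is at most
\begin{equation}
S\equiv\Big(\sum_j\chi_j^2\Big)^{1/2}\le2\kappa\Big(2L\sum_jE_j^2X_j^2\Big)^{1/2}.
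\label{S}
\end{equation}
The quantity $S$ also controls all other tests, with no Gaussian approximation. Under $P_0$, the likelihood ratio of the sample has mean 1 and second moment $\prod_j(1+\chi_j^2)\le e^{S^2}$. Applying Cauchy--Schwarz again, a test with false alarm probability $\alpha$ has detection probability
\begin{equation}
\beta\le\alpha+\sqrt{\alpha\,(e^{S^2}-1)} .
\label{power}
\end{equation}

These results extend to an unbinned measurement of $X_{max}$ within a window, with the showers outside it forming one class of probability at least $1/L$. For a Gaussian resolution $\sigma_r$, the densities of $R_0$ and $R_1$ are at most $p/\sqrt{2\pi}\sigma_r$, whatever the decay. So (\ref{chi}) holds with
\begin{equation}
L=\frac1{\sqrt{2\pi}\,\sigma_r\,g_{min}},
\label{L}
\end{equation}
where $g_{min}$ is the minimum over the window of the standard model density $g$ of $X_{max}$.

\emph{The proton background.} We need a lower bound on $g$. As usual \cite{Ulrich}, write the measured $X_{max}$ as $X_1+\Delta$. The depth $X_1$ of the first interaction is exponential with mean $\lambda$, and $\Delta$ is independent of it. Then
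\begin{equation}
g(x)=\frac1\lambda\Big\langle e^{-(x-\Delta)/\lambda}\,\Theta(x-\Delta)\Big\rangle ,
\end{equation}
so $e^{x/\lambda}g(x)$ is non-decreasing. In particular,
\begin{equation}
P_0(x<X_{max}<x')\ge\lambda g(x)\big(1-e^{-(x'-x)/\lambda}\big).
\label{tail}
\end{equation}
Put $D=\Delta-\langle\Delta\rangle$, $v=\langle D^2\rangle$ and $t=x-\langle\Delta\rangle>0$. Cantelli's inequality gives $q\equiv P(D>t)\le v/(v+t^2)$. The covariance of $D$ with the indicator of $D>t$ is at most $\sqrt{vq(1-q)}$. Hence the mean of $D$, given $D\le t$, is at least $-\sqrt{vq/(1-q)}\ge-v/t$. Jensen's inequality now gives
\begin{equation}
g(x)\ge\frac1\lambda\,\frac{t^2}{t^2+v}\,\exp\left(-\frac{t+v/t}{\lambda}\right).
\label{floor}
\end{equation}
This is the best bound in terms of $\lambda$, the mean and the variance. It is approached when $D$ takes two values, the larger just above $t$.

\section{Calculations and Results}

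\emph{Event rates.} The Pierre Auger Observatory covers 3000 km$^2$ under $X_v=875\gcm$. Its full geometric aperture is $3000\pi$ km$^2$\,sr, with $\bar X\le1750\gcm$. The measured $E^3J$ peaks near $10^{17}$ eV at about 110 EeV$^2$/(km$^2$\,sr\,yr) \cite{Auger750}. We take $K=150$ in these units, which leaves room for the 14\% uncertainty in the energy scale.

Table~\ref{t1} compares (\ref{N}) with the rates of \cite{ACDM}, identifying the Planck mass of that paper with $M_D$. Those rates count only 25.8\% of the decays, and they still exceed the bound on all decays by a factor of 15 or more. They are incompatible with the cross section from which they were derived.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
No. of extra dimensions & 0 & 1 & 4 & 5 & 6 & 7\\ \hline
$M_D=5$ TeV, Ref.~\cite{ACDM} & 29 & 190 & 1100 & 1600 & 2000 & 2400\\
$M_D=5$ TeV, upper bound & 0.25 & 5.8 & 67 & 96 & 127 & 160\\ \hline
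$M_D=10$ TeV, Ref.~\cite{ACDM} & 1.8 & 25 & 220 & 310 & 400 & 500\\
$M_D=10$ TeV, upper bound & 0.004 & 0.091 & 1.1 & 1.5 & 2.0 & 2.5\\ \hline
\end{tabular}
\caption{Black hole showers per year over the Auger array. The bounds use the trapped surface benchmark and $\ell=1750\gcm$. They include showers too weak to trigger the array.}
\label{t1}
\end{table}

\emph{The $X_{max}$ signature.} The twenty-year sample of \cite{ACDM} has 232400 protons of $10^{18}$ eV, with mean $X_{max}=723\gcm$ and RMS $55\gcm$. The search window is $800$--$1100\gcm$. We treat the quoted reconstruction error as a resolution $\sigma_r=20\gcm$ and add it in quadrature. The measured proton-air cross section of 505 mb \cite{AugerXS} gives $\lambda=48\gcm$. Thus $\langle\Delta\rangle=675\gcm$ and $v=55^2+20^2-48^2=1121\,(\mathrm{g/cm^2})^2$.

At $x=990\gcm$, Eqs.~(\ref{tail}) and (\ref{floor}) give a tail probability of at least $1.29\times10^{-3}$. About 300 or more ordinary protons are therefore expected beyond this depth. The region appeared free of background in \cite{ACDM} because a Gaussian was used in place of the exponential tail.

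The right side of (\ref{floor}) decreases across the window, so $g_{min}\ge2.79\times10^{-6}$ cm$^2$/g and we may take $L=7200$. The class outside the window has probability above 0.6 by Cantelli's inequality. We set $X=1200\gcm$, which exceeds both the vertical depth and the root mean square slant depth for arrivals up to $60^\circ$.

For $n=7$ and $M_D=5$ TeV, Eq.~(\ref{kappa}) gives $\kappa=0.0397$ TeV$^{-4}$. Then $p\le2.09\times10^{-5}$ and
\begin{equation}
S\le2.09\times10^{-5}\sqrt{2\times7200\times232400}<1.21 .
\end{equation}
Table~\ref{t2} lists the other cases. By (\ref{power}), the chance of a $5\sigma$ discovery is below 0.1\% in all of them. The counting statistic $s/\sqrt{s+b}$ used in \cite{ACDM} is below 0.05, because (\ref{tail}) gives a background $b>1.3\times10^4$.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
No. of extra dimensions & 0 & 1 & 4 & 5 & 6 & 7\\ \hline
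Signal events, Ref.~\cite{ACDM} & 40 & 274 & 1642 & 2196 & 2776 & 3375\\
Upper bound, all decays & 0.008 & 0.18 & 2.1 & 2.9 & 3.9 & 4.9\\ \hline
Significance for $\pi^0\pi^0$, Ref.~\cite{ACDM} & 0.20 & 1.53 & 8.97 & 11.90 & 14.83 & 18.03\\
Upper bound on $S$, any decay & 0.002 & 0.05 & 0.51 & 0.72 & 0.96 & 1.21\\ \hline
\end{tabular}
\caption{Expected signal and significance in the sample of \cite{ACDM}, for $M_D=5$ TeV and the trapped surface benchmark.}
\label{t2}
\end{table}

From here on we use the geometric benchmark. Consider all showers between $10^{16}$ and $10^{21}$ eV up to $60^\circ$, observed for twenty years with a 14\% duty cycle. Then $\mathcal E\le2\times10^4$ km$^2$\,sr\,yr, and the expected $\sum_jE_j^2$ is at most $\mathcal EK\ln10^5$. At $n=6$ and $M_{th}=9.4$ TeV, Eq.~(\ref{S}) gives $S^2\le1.1\times10^{-4}L$. Whichever observables it uses, an analysis can reach $S=5$ only if it isolates a class containing fewer than one in $2\times10^5$ ordinary showers.

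\emph{Perfect identification.} Suppose finally that every black hole shower is recognized and that there is no background. An exclusion at 95\% confidence then needs three expected events.

The nineteen-year Auger spectrum \cite{Auger25} contains 279131 showers above 2.5 EeV with $\theta<60^\circ$, and 31543 above 4 EeV with $60^\circ<\theta<80^\circ$. Its spectral indices are 3.26, 2.51, 2.99 and 5.3, with breaks at 5.1, 13 and 48 EeV. Integrating this broken power law gives mean energies below 5.2 and 8.4 EeV for the two sets. Equation (\ref{Xbar}) gives mean depths below 1167 and $2600\gcm$. Hence $\sum_jE_jX_j\le2.4\times10^9$ EeV\,g/cm$^2$, and (\ref{main}) yields
\begin{equation}
N_{BH}\le1.05\times10^3\,\kappa/\mathrm{TeV^{-4}} .
\label{sample}
\end{equation}
At each ATLAS limit this is below three (Table~\ref{t3}), even if all energies are raised by 14\%. No parton distribution, hadronic model or mass composition enters this conclusion.

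For an arbitrary exposure, including showers of all energies, setting $N_{BH}\ge3$ in (\ref{N}) gives
\begin{equation}
M_{th}\le10\ \mathrm{TeV}\left(\frac{\pi k_n^2}{2.45\times10^8}\,\frac{\mathcal E}{\mathrm{km^2\,sr\,yr}}\,\frac{\ell}{\mathrm{g/cm^2}}\right)^{1/6}.
\label{reach}
\end{equation}
Table~\ref{t3} evaluates this for twenty years of the full Auger aperture. In cascade theory the reach lies below the ATLAS limit in all three cases.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
No. of extra dimensions & 2 & 4 & 6\\ \hline
ATLAS limit on $M_{th}$ (TeV) & 8.6 & 9.1 & 9.4\\
Bound (\ref{sample}) on $N_{BH}$ at that limit & 0.5 & 1.5 & 2.6\\ \hline
Maximal reach (TeV), any energy conserving cascade & 12.4 & 15.3 & 17.2\\
Maximal reach (TeV), cascade theory, Eq.~(\ref{wN}) & 6.2 & 7.6 & 8.5\\ \hline
\end{tabular}
\caption{Limits with perfect identification, for the geometric benchmark. The last two rows use $\mathcal E=1.885\times10^5$ km$^2$\,sr\,yr.}
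\label{t3}
\end{table}

Because of the sixth root, larger detectors gain little. For $n=6$, a space observatory with $\mathcal E=10^6$ km$^2$\,sr\,yr and $\bar X=2060\gcm$ cannot pass 24 TeV for any cascade, or 11.2 TeV in cascade theory. Reaching 100 TeV would take more than $6\times10^9$ km$^2$\,sr\,yr, which is about four years of observing the entire atmosphere. The larger form factors of \cite{YR}, $F\le3.2$, raise the reach by at most 22\%.

\section{Conclusions and Outlook}

An air shower contains a black hole with probability at most $2\kappa EX$, and no decay can change the probability of any observed outcome by more than this. The shifts in $X_{max}$ simulated in \cite{ACDM} describe events that are far rarer than was assumed there, and that lie on a much larger background. In that sample and search window, the significance stays below 1.3 for every decay and every test. For the geometric cross section, the showers of the published Auger spectrum could not improve on the ATLAS limits even if every black hole were identified.

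The results rest on different assumptions. Equation (\ref{main}) needs only the parton model and (\ref{kappa}), so it applies equally to any other process whose cross section grows no faster than $\hat s$. The reach for an arbitrary cascade also uses the measured flux and one parton moment. By itself it leaves open thresholds between 9.4 and 17.2 TeV for $n=6$, for an ideal Auger-sized detector with no energy threshold. Closing that interval uses cascade theory, which omits the Landau--Pomeranchuk--Migdal effect, photonuclear collisions and prompt leptons. Including these effects would be a useful extension.

Cosmic neutrinos obey (\ref{main}), but their flux is not part of the measured $J$, so our event counts do not apply to them. They also cross far more matter than hadrons do, and they remain the more promising cosmic probe of low scale gravity.

\end{document}
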